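\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ms}{\mathfrak s}
\newcommand{\ml}{\mathfrak l}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mpp}{\mathfrak p}
\newcommand{\mq}{\mathfrak q}
\newcommand{\mc}{\mathfrak c}
\newcommand{\mv}{\mathfrak v}
\newcommand{\mz}{\mathfrak z}
\newcommand{\muu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\bs}{\backslash}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}
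\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\title[Symmetric spaces with no compact quotients]{Symmetric spaces with quotients of finite volume but no compact quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quotient of a pseudo-Riemannian symmetric space is its orbit space under a group of isometries acting freely and properly discontinuously. We show that the existence of a quotient of finite volume does not imply the existence of a compact one. For every $n\ge2$ we construct a simply connected indecomposable symmetric space $X_n$ with a quotient of finite volume, and we prove that $X_n$ has a compact quotient if and only if $n=2$ or $n$ is odd. The obstruction is arithmetic, and it applies to all discrete subgroups of the full isometry group. The spaces $X_n$ are neither reductive nor solvable. The first one without compact quotients has signature $(20,25)$.
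\end{abstract}

\maketitle

\section{Introduction}

A quotient, or Clifford--Klein form, of a pseudo-Riemannian symmetric space $X$ is a manifold $\Gamma\bs X$, where $\Gamma$ is a group of isometries acting freely and properly discontinuously. The quotients of simply connected symmetric spaces are exactly the geodesically complete locally symmetric manifolds.

Borel \cite{Bo63} proved that every Riemannian symmetric space has a compact quotient. At about the same time, Calabi and Markus \cite{CM62} found that only finite groups act properly discontinuously on de Sitter space. The problem of deciding which symmetric spaces have compact quotients was developed by Kobayashi \cite{Ko89}, and is surveyed in \cite{KY05}. For semisimple spaces, recent obstructions can be found in \cite{Mo17,Th15,KMT26}. Among the other spaces, Kath and Olbrich \cite{KO19} treated the Cahen--Wallach spaces, and signature $(2,2)$ was studied in \cite{Ma20,KL24}.

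Much less is known about quotients of finite volume, some of which were considered by Oh and Witte \cite{OW02}. Constantine \cite[\S1.1]{Co13} asks which homogeneous spaces have them, and remarks that it would be surprising to find a space with a quotient of finite volume but no compact one. His survey is mainly concerned with reductive spaces. Outside that class there is a classical example, the four-dimensional Thurston geometry $\mathbb F^4=(\SL(2,\R)\ltimes\R^2)/\SO(2)$, see \cite[Ch.~7]{Hi02}. It is Riemannian and not symmetric, and by Borel's theorem no Riemannian example can be symmetric. To our knowledge, it has remained open whether a symmetric space with indefinite metric can behave in this way.

In this paper we show that it can. Our main result is Theorem \ref{teo:main}, which together with the constructions of Section \ref{sec:lattices} gives the following statement (Corollary \ref{cor:main}):

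{\em For every $n\ge2$ there is a simply connected indecomposable symmetric space $X_n$ of signature $(n(n+1),(n+1)^2)$ which has a quotient of finite volume. It has a compact quotient if and only if $n=2$ or $n$ is odd.}

The transvection algebra of $X_n$ has Levi factor $\so(n,1)\oplus\so(n,1)$ and non-zero radical. Our result therefore does not settle the question for reductive symmetric spaces.

In Section \ref{sec:spaces} we define $X_n$ and compute the Lie algebra of its isometry group. Up to a covering, $X_n$ is a left-invariant metric on the product of an abelian group with $\SO_0(n,1)\ltimes\End(\R^{n+1})$. In Section \ref{sec:lattices} we construct lattices in this group. They can be chosen cocompact when $\SO(n,1)$ has a suitable anisotropic form over $\Q$, which for odd $n$ is provided by a quaternion division algebra.

The isometry group of $X_n$ has twice the dimension of $X_n$ and non-compact stabilizers. So a compact quotient has no a priori reason to come from a lattice in a simply transitive group, and the main difficulty is to exclude all other discrete groups. This is done in Section \ref{sec:compact}. We first show that a cocompact group $\Gamma$ pulls back the hyperbolic volume class non-trivially through one of its two projections to $\SO_0(n,1)$. We then show that, for even $n$, the image of this projection lies in the integral points of a form of $\SO(n,1)$ over $\Q$. For $n\ge4$ these two facts are incompatible, because indefinite rational quadratic forms in at least five variables are isotropic.

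In the last section we consider products. Multiplying by spheres gives examples in every signature $(p,q)$ with $p\ge22$ and $q\ge27$, whereas a large enough Euclidean factor removes the obstruction.

\section{Preliminaries}

A {\em symmetric triple} $(\mg,\sigma,\ip)$ consists of a real Lie algebra $\mg$, a non-degenerate $\ad$-invariant scalar product, and an isometric involutive automorphism $\sigma$ whose eigenspaces $\mh=\ker(\sigma-1)$ and $\mm=\ker(\sigma+1)$ satisfy $[\mm,\mm]=\mh$. Symmetric triples correspond to simply connected pseudo-Riemannian symmetric spaces $X$. Here $\mg$ is the Lie algebra of the transvection group, and $(\mm,\ip|_\mm)$ is the tangent space at the base point; see \cite{KO09}. The stabilizer of the base point in $\Iso(X)$ is the automorphism group of the triple. This group is real algebraic, so $\Iso(X)$ has finitely many connected components.

We write $\cd\Gamma$ for the cohomological dimension of a group $\Gamma$, and refer to \cite[Ch.~VIII]{Br82}. It is subadditive in extensions. If $\Gamma$ acts freely and properly discontinuously on a contractible manifold, then $\cd\Gamma$ is at most the dimension of that manifold. In particular, a torsion-free discrete subgroup of a Lie group $Q$ with finitely many components has $\cd\Gamma\le\dim Q/K$, where $K$ is a maximal compact subgroup. We also use Selberg's lemma: finitely generated linear groups are virtually torsion-free.

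Algebraic groups are written in boldface. We need the following classical results on their discrete subgroups.

\begin{pro}\label{pro:discrete}
Let $\mathbf A$ be a connected linear algebraic group defined over $\R$, with solvable radical $\mathbf R$, and let $\Gamma\subset\mathbf A(\R)$ be discrete and Zariski dense.
\begin{enumerate}
\item The image of $\Gamma$ in $(\mathbf A/\mathbf R)(\R)$ is discrete.
\item If $\mathbf A$ is unipotent, then $\Gamma$ is cocompact in $\mathbf A(\R)$, one has $\cd\Gamma=\dim\mathbf A$, and the $\Z$-span of $\log\Gamma$ is a lattice in the Lie algebra of $\mathbf A(\R)$.
\end{enumerate}
\end{pro}

\begin{proof}
By a theorem of Auslander \cite[Thm.~8.24]{Ra72}, the closure of the image in (1) has a solvable Lie algebra. By Zariski density this is an ideal of a semisimple Lie algebra, so it vanishes. Part (2) is due to Malcev, see \cite[Ch.~II]{Ra72}.
\end{proof}

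\begin{pro}\label{pro:arith}
\begin{enumerate}
\item An arithmetic subgroup of a semisimple $\Q$-group $\mathbf S$ is a lattice in $\mathbf S(\R)$. It is cocompact if and only if $\mathbf S(\Q)$ contains no non-trivial unipotent element.
\item A surjective morphism of linear algebraic groups over $\Q$ maps arithmetic subgroups onto arithmetic subgroups.
\item If $n\ge4$ is even and $\mathbf S$ is a $\Q$-group isomorphic to $\SO(n,1)$ over $\R$, then no arithmetic subgroup of $\mathbf S$ is cocompact.
\end{enumerate}
\end{pro}

\begin{proof}
For (1) and (2), see \cite[Ch.~4]{PR94}. In (3), the group $\mathbf S$ is adjoint of type $B_{n/2}$. It is therefore the special orthogonal group of a rational quadratic form in $n+1\ge5$ variables \cite[\S2.3]{PR94}, and this form is indefinite. By Meyer's theorem \cite[Ch.~IV, \S3.2]{Se73} it is isotropic over $\Q$. Hence $\mathbf S(\Q)$ contains non-trivial unipotent elements, and (1) applies.
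\end{proof}

Throughout the paper, $W$ is a Lorentzian vector space of dimension $n+1\ge3$. We denote by $S:=\SO_0(W)$ the group of orientation-preserving isometries of the hyperbolic space $\Hy^n$, and by $\ms$ its Lie algebra.

Every homomorphism $\varphi:\Gamma\to S$ has a {\em volume class} $v(\varphi)\in H^n(\Gamma,\R)$. To represent it, let $\Gamma$ act freely and properly discontinuously on a contractible manifold, and pull back the volume form of $\Hy^n$ by any smooth $\varphi$-equivariant map. This class is natural with respect to homomorphisms of groups.

\begin{lm}\label{lm:vol}
If $v(\varphi)\ne0$, then $\varphi(\Gamma)$ is Zariski dense in $\SO(W)$ and is not contained in a non-cocompact lattice of $S$.
\end{lm}

\begin{proof}
Restriction to a subgroup of finite index is injective in real cohomology, so we may pass to such subgroups.

If $\varphi(\Gamma)$ is not Zariski dense, we may assume that it lies in a proper connected Lie subgroup of $S$. Such a subgroup acts reducibly on $W$ \cite{DO01}. It thus preserves a proper totally geodesic subspace of $\Hy^n$, possibly a point, or it fixes a point at infinity. In the first case the equivariant map can be chosen with values in that subspace, so $v(\varphi)=0$. In the second case $\Gamma$ acts by orientation-preserving similarities on the upper half-space. These preserve the form $y^{1-n}dx_1\wedge\dots\wedge dx_{n-1}$, whose differential is a non-zero constant multiple of the volume form. Again $v(\varphi)=0$.

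If $\varphi(\Gamma)$ lies in a non-cocompact lattice $\Lambda$, we may assume that $\Lambda$ is torsion-free. Then $v(\varphi)$ is pulled back from $H^n(\Lambda\bs\Hy^n,\R)$, which is zero.
\end{proof}

\section{The symmetric spaces $X_n$}\label{sec:spaces}

Let $E:=\End(W)$, and write $A^*$ for the adjoint of $A\in E$. We set
\[
s:=\dim\ms=\frac{n(n+1)}2,\qquad e:=\dim E=(n+1)^2,\qquad r:=e+s.
\]
The group $S\times S$ acts on $E$ by $(g,h)\cdot A=gAh^{-1}$. This representation is absolutely irreducible and preserves the form $\tr(AB^*)$. We denote the Lie algebra of $S\times S$ by $\ml=\ms_1\oplus\ms_2$, and endow the $\ml$-module $\ma:=E\oplus E$ with the invariant scalar product
\[
\langle(A,B),(A',B')\rangle:=\tr(AB'^*)+\tr(BA'^*).
\]

Let $\mg:=\ml\oplus\ma\oplus\ml^*$ be the double extension of $\ma$ by $\ml$, in the sense of Medina and Revoy \cite{MR85}. This means that $\mg=\ml\ltimes\mn$, where $\mn:=\ma\oplus\ml^*$ is the two-step nilpotent Lie algebra in which $\ml^*$ is central and
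\begin{equation}\label{eq:bracket}
[a,a'](x)=\langle x\cdot a,a'\rangle,\qquad\forall\,a,a'\in\ma,\ x\in\ml.
\end{equation}
The scalar product
\[
\langle x+a+\xi,\,x'+a'+\xi'\rangle:=\xi(x')+\xi'(x)+\langle a,a'\rangle
\]
is $\ad$-invariant. As an $\ml$-module,
\begin{equation}\label{eq:n}
\mn=E\oplus E\oplus\ms_1^*\oplus\ms_2^*.
\end{equation}
In particular, $\mg$ contains no non-zero $\ml$-invariant vector.

Define an involution $\sigma$ of $\mg$ by exchanging the two summands of $\ml$ and of $\ml^*$, and by setting $\sigma(A,B):=(B^*,A^*)$ on $\ma$. It is an isometry. Since $x^*=-x$ for $x\in\ms$, we have $\sigma(x\cdot a)=\sigma(x)\cdot\sigma(a)$ for all $x\in\ml$ and $a\in\ma$. By \eqref{eq:bracket}, $\sigma$ is then an automorphism. Let $\mg=\mh\oplus\mm$ be its eigenspace decomposition.

\begin{pro}\label{pro:triple}
The triple $(\mg,\sigma,\ip)$ is a symmetric triple. The associated symmetric space is indecomposable and has signature $(n(n+1),(n+1)^2)$.
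\end{pro}

\begin{proof}
The centralizer of $\mn$ in $\mg$ is $\ml^*$. Indeed, if $x+a+\xi$ commutes with $\ml^*$, then $x=0$. If it also commutes with $\ma$, then $a$ is $\ml$-invariant by \eqref{eq:bracket}, so $a=0$.

By Engel's theorem, every non-zero ideal of $\mg$ meets this centralizer, so it contains $\ms_1^*$ or $\ms_2^*$. Consequently, every non-zero $\sigma$-invariant ideal contains $\ml^*$.

The orthogonal complement of the ideal $\mm+[\mm,\mm]$ is an ideal contained in $\mh$. As $\ml^*\not\subset\mh$, it vanishes, and thus $[\mm,\mm]=\mh$. Moreover, $\mg$ is not the direct sum of two non-zero $\sigma$-invariant ideals, so the symmetric space is not a product.

Finally, $\mm\cap(\ml\oplus\ml^*)$ has signature $(s,s)$. The space $\mm\cap\ma$ consists of the pairs $(A,-A^*)$, which have square norm $-2\tr(A^2)$. This quadratic form has signature $(s,e-s)$, so $\mm$ has signature $(2s,e)$.
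\end{proof}

Let $N$ be the simply connected group with Lie algebra $\mn$, and let $G:=(S\times S)\ltimes N$. This is the identity component of the real points of a linear algebraic group, and its center is trivial. The involution $\sigma$ integrates to $G$. Its group of fixed points is $H:=S_\Delta\ltimes N^\sigma$, where $S_\Delta$ is the diagonal and $N^\sigma=\exp(\mn\cap\mh)$.

\begin{defi}
We denote by $Y_n$ the symmetric space $G/H$ with the metric induced by $\ip|_\mm$, and by $X_n$ its universal cover.
\end{defi}

Thus $X_n$ is the space of Proposition \ref{pro:triple}. Consider now the $\ml$-submodule $\mv:=(E\oplus0)\oplus\ms_2^*$ of $\mn$. Since $E\oplus0$ is isotropic, \eqref{eq:bracket} shows that $\mv$ is an abelian subalgebra. Set $V:=\exp\mv$ and
\begin{equation}\label{eq:L}
L:=(S\times\{1\})\ltimes V\cong(S\ltimes E)\times\R^s,
\end{equation}
where $S$ acts on $E$ by left multiplication.

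\begin{lm}\label{lm:L}
The group $V$ acts simply transitively on $N/N^\sigma$, and $L$ acts simply transitively on $Y_n$. In particular, $N/N^\sigma\cong\R^r$ and $Y_n\cong S\times\R^r$.
\end{lm}

\begin{proof}
We have $\ma=(E\oplus0)\oplus(\ma\cap\mh)$ and $\ml^*=\ms_2^*\oplus(\ml^*\cap\mh)$. By the first equality, every element of $N$ lies in $VN^\sigma$ modulo the central subgroup $\exp\ml^*$. By the second, $N=VN^\sigma$. Clearly $V\cap N^\sigma=\{1\}$. Since $S\times S=(S\times\{1\})S_\Delta$, it follows that $G=LH$ and $L\cap H=\{1\}$.
\end{proof}

The next result allows us to replace the full isometry group by $G$.

\begin{pro}\label{pro:iso}
The Lie algebra of $\Iso(X_n)$ is $\mg$. If $n\ge3$ and some group of isometries acts properly discontinuously and cocompactly on $X_n$, then some subgroup of $G$ acts in the same way on $Y_n$.
\end{pro}

\begin{proof}
For the first claim, we have to show that every skew-symmetric derivation $\delta$ of $\mg$ commuting with $\sigma$ belongs to $\ad\mh$. By Whitehead's lemma, $\delta=\ad_u+\delta_0$ with $u\in\mg$ and $\delta_0|_\ml=0$. This decomposition is unique, because $\mg$ has no non-zero $\ml$-invariant vector. Hence $u\in\mh$, and $\delta_0$ commutes with $\sigma$.

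The derivation $\delta_0$ is $\ml$-equivariant and preserves the radical $\mn$, so by \eqref{eq:n} it preserves $\ma$ and $\ml^*$. Being skew-symmetric and zero on $\ml$, it is zero on $\ml^*$. By Schur's lemma and skew-symmetry, $\delta_0(A,B)=(tA,-tB)$ for some $t\in\R$. This map anticommutes with $\sigma$, whence $t=0$.

Assume now that $n\ge3$. Then $\pi_1(S)$ is finite, so the coverings $X_n\to Y_n$ and $\tilde G\to G$ are finite, where $\tilde G$ is the universal cover of $G$. The group $\tilde G$ acts on $X_n$, and by the first claim its image is the identity component of $\Iso(X_n)$. The kernel of this action is central, hence finite. Given a properly discontinuous cocompact group of isometries of $X_n$, we intersect it with the identity component, take the preimage in $\tilde G$, and project to $G$. Each of these steps preserves proper discontinuity and cocompactness.
\end{proof}

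\section{Quotients of finite volume}\label{sec:lattices}

By Lemma \ref{lm:L}, every lattice $\Gamma\subset L$ defines a quotient $\Gamma\bs Y_n=\Gamma\bs L$ of finite volume. This is also a quotient of $X_n$, and it is compact if $\Gamma$ is cocompact.

To obtain lattices, we let an arithmetic group act by multiplication on an order of a central simple algebra. The same device is used in \cite[\S5.2]{dBM24} for $\SL(d,\R)$ and a division algebra. The arithmetic subgroups of $\SO(n,1)$ which appear below are classical, see \cite[Ch.~6]{WM15}.

\begin{pro}\label{pro:lattice}
Let $\mathcal A\subset E$ be a $\Q$-subalgebra with $\mathcal A^*=\mathcal A$ and $\mathcal A\otimes_\Q\R=E$. Then $L$ has a lattice. If $\mathcal A$ contains no endomorphism of rank one with isotropic image, then $L$ has a cocompact lattice.
\end{pro}

\begin{proof}
The algebra $\mathcal A$ defines a $\Q$-structure on $\SO(W)$, whose group of rational points is $\SO(W)\cap\mathcal A$. Let $\mathcal O$ be an order in $\mathcal A$. By Proposition \ref{pro:arith}(1), the group $\Lambda:=\{g\in S:g\mathcal O=\mathcal O\}$ is a lattice in $S$. Since $\mathcal O$ is a lattice in $E$ and $S$ preserves the Lebesgue measure of $E$, the group
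\[
\Gamma:=(\Lambda\ltimes\mathcal O)\times\Z^s
\]
is a lattice in $L$, by \eqref{eq:L}. It is cocompact whenever $\Lambda$ is.

If $\Lambda$ is not cocompact, then $\SO(W)\cap\mathcal A$ contains a unipotent element $g\ne1$. Every such element is the exponential of a map $w\mapsto\langle w,u\rangle u'-\langle w,u'\rangle u$, where $u$ is a non-zero null vector and $u'\perp u$ is spacelike. Therefore $(g-1)^2\in\mathcal A$ has rank one, and its image is the isotropic line $\R u$.
\end{proof}

In the following examples we take $W=\R^{n+1}$ with Gram matrix $T$, so that $A^*=T^{-1}A^\top T$.

\begin{ex}\label{ex:all}
For any $n\ge2$, take $T=\diag(1,\dots,1,-1)$ and $\mathcal A=M_{n+1}(\Q)$. Proposition \ref{pro:lattice} shows that $X_n$ has a quotient of finite volume.
\end{ex}

\begin{ex}\label{ex:two}
For $n=2$, take $T=\diag(1,1,-3)$ and $\mathcal A=M_3(\Q)$. The form $x^2+y^2-3z^2$ has no non-trivial rational zero, so $X_2$ has a compact quotient.
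\end{ex}

\begin{ex}\label{ex:odd}
Let $n=2m-1$ with $m\ge2$, and consider the $\Q$-algebra
\[
\mathcal D:=\left\{\begin{pmatrix}x+\sqrt3z&-y+\sqrt3w\\ y+\sqrt3w&x-\sqrt3z\end{pmatrix}:x,y,z,w\in\Q\right\}\subset M_2(\R).
\]
It is stable under transposition and spans $M_2(\R)$. The determinant $x^2+y^2-3z^2-3w^2$ has no non-trivial rational zero, so $\mathcal D$ is a division algebra.

Take $\mathcal A=M_m(\mathcal D)\subset M_{n+1}(\R)$ and $T=\diag(1,\dots,1,\sqrt3,-\sqrt3)$. Then $T\in\mathcal A$, and hence $\mathcal A^*=\mathcal A$. By Gaussian elimination over $\mathcal D$, every element of $\mathcal A$ has even rank as a real matrix. Thus $X_n$ has a compact quotient for every odd $n\ge3$.
\end{ex}

\section{Compact quotients}\label{sec:compact}

We now show that Examples \ref{ex:two} and \ref{ex:odd} cover all the values of $n$ for which $X_n$ has a compact quotient. Let $p_1,p_2:G\to S$ denote the two projections.

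We begin with a cohomological constraint, valid for all $n$. The computation of the cohomological dimension follows \cite{Ko89}. The idea of integrating the volume form along compact fibers is due to Tholozan \cite{Th15}; see also \cite{Mo17} for the use of relative Lie algebra cohomology in this context.

\begin{pro}\label{pro:class}
Let $\Gamma\subset G$ be a torsion-free subgroup acting properly discontinuously and cocompactly on $Y_n$. Then $\cd\Gamma=n+r$, and at least one of the classes $v(p_1|_\Gamma)$ and $v(p_2|_\Gamma)$ is non-zero.
\end{pro}

\begin{proof}
Let $K\cong\SO(n)$ be a maximal compact subgroup of $S$, and let $K_\Delta\subset S_\Delta$ be its diagonal copy. Consider the manifolds
\[
M:=\Gamma\bs G/H,\qquad P:=\Gamma\bs G/K_\Delta,\qquad B:=\Gamma\bs G/(K\times K).
\]
The first one is closed and oriented, of dimension $s+r$. The bundle $P\to M$ has contractible fiber $H/K_\Delta$, so it is a homotopy equivalence. The bundle $P\to B$ has connected structure group, and its fiber is the closed connected manifold $K$, of dimension $s-n$. Since $G/(K\times K)$ is contractible, $B$ is a classifying space for $\Gamma$.

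Set $c:=\cd\Gamma$, which is finite, and choose a $\Gamma$-module $\mathcal M$ with $H^c(\Gamma,\mathcal M)\ne0$. The spectral sequence of $P\to B$ gives
\[
H^{c+s-n}(P,\mathcal M)\cong H^c(\Gamma,\mathcal M)\ne0,
\]
whence $c\le n+r$. The same spectral sequence now shows that integration along the fibers is an isomorphism $H^{s+r}(P,\R)\to H^{n+r}(B,\R)$. Let $\omega$ be the fiber integral of the pull-back to $P$ of the volume form of $M$. Then $\omega$ is a closed form on $B$ which is not exact. In particular, $c=n+r$.

The form $\omega$ is induced by a $G$-invariant form on $G/(K\times K)$. Write $\ml=(\mk\oplus\mk)\oplus\mpp$ for the Cartan decomposition. The invariant forms make up the double complex
\[
C=\bigoplus_{a,b}C^{a,b},\qquad C^{a,b}:=(\Lambda^a\mpp^*\otimes\Lambda^b\mn^*)^{K\times K}.
\]
Its differential $d_\ml$ of bidegree $(1,0)$ computes the relative Lie algebra cohomology $H^*(\ml,\mk\oplus\mk;\Lambda^b\mn^*)$. Its differential $d_\mn$ of bidegree $(0,1)$ comes from the Chevalley--Eilenberg differential of $\mn$.

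Since $\mh=(\mh\cap\ml)\oplus(\mh\cap\mn)$, the volume form of $Y_n$ corresponds to an element of $\Lambda^s\ml^*\otimes\Lambda^r\mn^*$. At the base point, fiber integration amounts to contracting with $s-n$ vectors of $\mk\oplus\mk$ and averaging over $\Ad(K\times K)$. Both operations respect the splitting $\mg=\ml\oplus\mn$, so $\omega\in C^{n,r}$.

Decompose $\Lambda^*\mn^*=I\oplus J$, where $I$ is the space of $\ml$-invariants and $J$ is the sum of the non-trivial irreducible submodules. Since $d_\mn$ is $\ml$-equivariant, this gives a splitting $C=C_I\oplus C_J$ of double complexes. Relative Lie algebra cohomology with coefficients in a non-trivial irreducible finite-dimensional $\ml$-module vanishes \cite[Ch.~I--II]{BW00}. Thus $d_\ml$ is exact on $C_J$, and the total complex $C_J$ is acyclic. It follows that $\omega$ is cohomologous to its component $\omega_I\in C_I^{n,r}$.

The space $(\Lambda^n\mpp^*)^{K\times K}$ is spanned by the volume forms $\eta_1,\eta_2$ of the two factors of $\Hy^n\times\Hy^n$. Therefore
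\[
\omega_I=\eta_1\wedge\nu_1+\eta_2\wedge\nu_2,\qquad\nu_1,\nu_2\in I.
\]
Here $d_\ml\nu_i=0$ by invariance, and $d\omega_I=0$ forces $d_\mn\nu_i=0$. So $\nu_1$ and $\nu_2$ define closed forms on $B$. As $\omega_I$ is not exact on $B$, one of the forms $\eta_i$ is not exact on $B$. Since $\eta_i$ represents $v(p_i|_\Gamma)$, this concludes the proof.
\end{proof}

The second constraint is arithmetic. It says that the translation part of $\Gamma$ is large enough to impose a $\Q$-structure on $S$.

\begin{pro}\label{pro:rational}
Let $n$ be even, and let $\Gamma\subset G$ be a finitely generated torsion-free subgroup acting properly discontinuously on $Y_n$. Assume that $\cd\Gamma=n+r$ and that $p_1(\Gamma)$ is Zariski dense in $\SO(W)$. Then the image under $p_1$ of a finite index subgroup of $\Gamma$ is contained in an arithmetic subgroup of a $\Q$-form of $\SO(W)$.
\end{pro}

\begin{proof}
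Let $\mathbf A$ be the Zariski closure of $\Gamma$, with real Lie algebra $\mq\subset\mg$, solvable radical $\mathbf R$ and unipotent radical $\mathbf R_u$. Define
\[
\Gamma_R:=\Gamma\cap\mathbf R,\qquad\Gamma_u:=\Gamma\cap\mathbf R_u.
\]
Passing to a subgroup of finite index does not change $\cd\Gamma$, so we may assume that $\mathbf A$ is connected and that $\Gamma/\Gamma_R$ is torsion-free. By Malcev's theorem, after conjugating $\Gamma$ by an element of $N$ we may also assume that a Levi subalgebra $\mc$ of $\mq$ is contained in $\ml$.

By Proposition \ref{pro:discrete}(1), $\Gamma/\Gamma_R$ is a discrete subgroup of a semisimple group with Lie algebra $\mc$. The Riemannian symmetric space of this group embeds in $\Hy^n\times\Hy^n$, so $\cd(\Gamma/\Gamma_R)\le2n$. Consequently,
\begin{equation}\label{eq:large}
\cd\Gamma_R\ge r-n.
\end{equation}

As $p_1$ maps $\mq$ onto $\ms$, there is a simple ideal $\ms'$ of $\mc$ which it maps isomorphically onto $\ms$. The other simple ideals of $\mc$ and the radical of $\mq$ are mapped to zero. Since $n$ is even, $\ms'$ is absolutely simple.

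Let $\mathbf Z$ and $\mathbf U$ be the Zariski closures of $\Gamma_R$ and $\Gamma_u$. They are normal in $\mathbf A$, and we denote their real Lie algebras by $\mz\supset\muu$. We claim that
\begin{equation}\label{eq:nontrivial}
[\ms',\muu]\ne0.
\end{equation}
Indeed, $[\mathbf A,\mathbf R]\subset\mathbf R_u$, so $[\Gamma,\Gamma_R]\subset\Gamma_u$. Taking Zariski closures yields $[\mq,\mz]\subset\muu$. If \eqref{eq:nontrivial} failed, then $\ms'$ would centralize $\mz$, by complete reducibility.

Now $\ms'$ is either $\ms_1$ or the graph of an automorphism of $\ms$. In the first case, its centralizer in $\mg$ is $\ms_2\oplus\ms_2^*$. In the second case, the centralizer is contained in $\ma$ and has dimension at most $2$, by Schur's lemma. In both cases we would get $\cd\Gamma_R\le\dim\mz\le2s$. This contradicts \eqref{eq:large}, because
\begin{equation}\label{eq:num}
2s=e-(n+1)<r-n.
\end{equation}
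Thus \eqref{eq:nontrivial} holds.

By Proposition \ref{pro:discrete}(2), the $\Z$-span of $\log\Gamma_u$ is a lattice $\muu_\Z$ in $\muu$, and it is preserved by $\Ad\Gamma$. Let $\mathbf F$ be the image of $\mathbf A$ under the adjoint representation on $\muu$. It is the Zariski closure of a subgroup of $\GL(\muu_\Z)$, so it is defined over $\Q$. The same holds for the adjoint group $\overline{\mathbf F}$ of its semisimple quotient. The Lie algebra of $\overline{\mathbf F}$ is the sum of those simple ideals of $\mc$ which act non-trivially on $\muu$. By \eqref{eq:nontrivial}, $\ms'$ corresponds to an absolutely simple factor $\mathbf S'$ of $\overline{\mathbf F}$.

We next show that $\mathbf S'$ is defined over $\Q$. Assume for a contradiction that some element of $\operatorname{Gal}(\overline\Q/\Q)$ maps it to another simple factor of $\overline{\mathbf F}$. Then $\dim\mc\ge2s$, so $\mc=\ml$. The radical of $\mq$ is then $\mq\cap\mn$. Hence $\Gamma_R=\Gamma_u\subset N$, and $\muu$ is an $\ml$-submodule of $\mn$.

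The group $\Gamma_u$ acts freely and properly discontinuously on the closed submanifold $N/N^\sigma\cong\R^r$ of $Y_n$. Together with \eqref{eq:large} and Proposition \ref{pro:discrete}(2), this gives
\[
r-n\le\dim\muu\le r.
\]
On the other hand, \eqref{eq:n} shows that $\dim\muu=ae+bs$, where $a,b\in\{0,1,2\}$ count the summands of each kind. The value $a=0$ is excluded by \eqref{eq:num}, and $a=2$ is excluded because $e>s$. So $a=1$, and $s>n$ then forces $b=1$. In other words,
\[
\muu\cong E\oplus\ms_i^*\qquad\text{for one }i\in\{1,2\}.
\]

Since the radical of $\mathbf F$ is now unipotent, the $\mathbf F$-module $\muu$ has exactly two composition factors. They are absolutely irreducible, of different dimensions $e$ and $s$, so each is fixed by the Galois group. The one of dimension $s$ is trivial on exactly one of the two simple ideals of $\ml$. Therefore the Galois group cannot exchange the two simple factors of $\overline{\mathbf F}$, which is the desired contradiction.

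The projection $\mathbf F\to\mathbf S'$ is thus defined over $\Q$. By Proposition \ref{pro:arith}(2), the image of $\Gamma$ in $\mathbf S'$ lies in an arithmetic subgroup. Finally, $\mathbf A\to\mathbf S'$ and $p_1:\mathbf A\to\SO(W)$ are surjective $\R$-morphisms onto adjoint groups, and their differentials have the same kernel. They therefore differ by an $\R$-isomorphism $\mathbf S'\cong\SO(W)$, and the proposition follows.
\end{proof}

\begin{teo}\label{teo:main}
If $n\ge4$ is even, then no group of isometries acts properly discontinuously and cocompactly on $X_n$.
\end{teo}

\begin{proof}
Assume that such a group exists. By Proposition \ref{pro:iso}, some subgroup $\Gamma\subset G$ acts properly discontinuously and cocompactly on $Y_n$. It is finitely generated and linear, so we may take it torsion-free.

By Proposition \ref{pro:class}, $\cd\Gamma=n+r$. After replacing $\Gamma$ by $\sigma(\Gamma)$ if necessary, the same proposition gives $v(p_1|_\Gamma)\ne0$. This remains true for every subgroup of finite index. By Lemma \ref{lm:vol}, $p_1(\Gamma)$ is Zariski dense.

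Proposition \ref{pro:rational} now shows that a finite index subgroup of $\Gamma$ is mapped by $p_1$ into an arithmetic subgroup of a $\Q$-form of $\SO(W)$. By Proposition \ref{pro:arith}, this arithmetic group meets $S$ in a non-cocompact lattice. This contradicts Lemma \ref{lm:vol}.
\end{proof}

Combining Theorem \ref{teo:main} with Proposition \ref{pro:triple} and Examples \ref{ex:all}--\ref{ex:odd}, we obtain:

\begin{cor}\label{cor:main}
For every $n\ge2$, the simply connected indecomposable symmetric space $X_n$, of signature $(n(n+1),(n+1)^2)$, has a quotient of finite volume. It has a compact quotient if and only if $n=2$ or $n$ is odd.
\end{cor}

\begin{remark}
Cocompact lattices exist in $\SO(n,1)$ for all $n$. When $n\ge4$ is even, the arithmetic ones are defined over totally real fields different from $\Q$. The proof of Proposition \ref{pro:rational} shows that $\mn$ leaves no room for the Galois conjugates of such a group. Proposition \ref{pro:flat} below supplies them through an extra factor.
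\end{remark}

\section{Products with spheres and Euclidean spaces}

We end by looking at how the obstruction behaves under products. Spherical factors do not affect it.

\begin{cor}
For all $p\ge22$ and $q\ge27$, there is a simply connected symmetric space of signature $(p,q)$ which has a quotient of finite volume but no compact quotient.
\end{cor}

\begin{proof}
Let $\Sigma$ be the product of the round sphere of dimension $p-20$ with the sphere of dimension $q-25$, the latter carrying the negative of the round metric. Then $X_4\times\Sigma$ has signature $(p,q)$, and it has a quotient of finite volume by Example \ref{ex:all}.

Its transvection algebra is the direct sum of $\mg$ and a compact semisimple Lie algebra. Both ideals are perfect, so they are preserved by all derivations. Hence the identity component of $\Iso(X_4\times\Sigma)$ lies in $\Iso(X_4)\times\Iso(\Sigma)$. Since $\Sigma$ is compact, a subgroup of this product acting properly discontinuously and cocompactly would project to a group acting in the same way on $X_4$. This is impossible by Theorem \ref{teo:main}.
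\end{proof}

Euclidean factors behave differently.

\begin{pro}\label{pro:flat}
For every $n\ge2$, the product of $X_n$ with the Euclidean space of dimension $(n+1)^2$ has a compact quotient.
\end{pro}

\begin{proof}
Take $W=\R^{n+1}$ with Gram matrix $T=\diag(1,\dots,1,-\sqrt2)$, and denote the Galois conjugation of $\Q(\sqrt2)$ by a prime. The matrix $T'$ is positive definite. Its orthogonal group $O'$ is compact, and it acts isometrically by left multiplication on the Euclidean space $E':=M_{n+1}(\R)$ with scalar product $\tr(A^\top T'B)$. By Lemma \ref{lm:L}, the group
\[
L':=L\times(O'\ltimes E')
\]
acts transitively and isometrically on $Y_n\times E'$, with compact stabilizers.

The group $S\cap\GL(n+1,\Z[\sqrt2])$ is a cocompact lattice in $S$ \cite[Ch.~6]{WM15}. Let $\Lambda$ be a torsion-free subgroup of finite index, embedded in $S\times O'$ by $g\mapsto(g,g')$. It preserves the lattice $\mathcal O:=M_{n+1}(\Z[\sqrt2])$, embedded in $E\oplus E'$ by $A\mapsto(A,A')$. Therefore $(\Lambda\ltimes\mathcal O)\times\Z^s$ is a torsion-free cocompact lattice in $L'$. It acts freely, properly discontinuously and cocompactly on $Y_n\times E'$.
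\end{proof}

\end{document}
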